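\documentclass[reprint,nofootinbib,amsmath,amssymb,aps,prd]{revtex4-1}
\usepackage{hyperref}
\newcommand{\av}[1]{\langle #1 \rangle}
\begin{document}

\title{Exact Appearance-Disappearance Relation Between Spectral Shapes\\ in 3+$N_s$ Short-Baseline Neutrino Oscillations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove a relation among the shapes of the short-baseline appearance and survival probabilities which holds to all orders in the mixing, for any number $N_s$ of heavier sterile neutrinos with arbitrary masses and CP phases. If $\Gamma[P]$ is the difference between the arithmetic and geometric means of $P$ with a Lorentzian weight in $L/E$, then $\Gamma[P_{\mu e}]^2\le\Gamma[P_{ee}]\,\Gamma[P_{\mu\mu}]$. The inequality can be saturated for every mass spectrum, and for $N_s=1$ it is the known equality between oscillation amplitudes. It requires no absolute normalization of the disappearance data. We also show that the mean appearance probability is at most $(N_s+1)\sqrt{\Gamma[P_{ee}]\Gamma[P_{\mu\mu}]}$, with an optimal coefficient, and we give the forms of the relation for binned data and for a finite range of $L/E$.
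\end{abstract}

\maketitle

Solar, atmospheric and long-baseline oscillation data are well described by the mixing of three neutrinos. A few results obtained at short baselines do not fit in this picture: the excesses of electron-like events in LSND \cite{LSND} and MiniBooNE \cite{MiniBooNE}, the deficit in gallium source experiments \cite{BEST}, and the reactor rate anomaly \cite{Mention,GLZ}. An oscillation explanation needs at least one squared-mass difference of order $1\,\text{eV}^2$.

This leads to the 3+$N_s$ schemes, which have $N=3+N_s$ massive neutrinos, with $\nu_4,\ldots,\nu_N$ mostly sterile and heavier than the standard ones. The case $N_s=1$ is strongly constrained \cite{MINOS,MicroBooNE,KATRIN}, and global fits with one or a few sterile neutrinos find a tension between appearance and disappearance data \cite{MS,Kopp,Dentler,Hardin}. For $N_s=1$ the tension follows from a relation between oscillation amplitudes \cite{OY,BGG}. Giunti and Zavanin \cite{GZ} showed that for any $N_s$ it holds separately for each $k\ge4$:
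\begin{equation}
\sin^22\vartheta^{(k)}_{\alpha\beta}
=\prod_{\gamma=\alpha,\beta}\Big(1-\sqrt{1-\sin^22\vartheta^{(k)}_{\gamma\gamma}}\Big),
\label{gz}
\end{equation}
where $\sin^22\vartheta^{(k)}_{\alpha\beta}=4|U_{\alpha k}U_{\beta k}|^2$ and $\sin^22\vartheta^{(k)}_{\gamma\gamma}=4|U_{\gamma k}|^2(1-|U_{\gamma k}|^2)$.

Equation~(\ref{gz}) connects parameters. To test it one must choose $N_s$ and disentangle the individual states from their interference in a fit. Relations among the probabilities themselves are known in the limit of fully averaged oscillations. For $N_s=2$, Conrad, Kayser and Kopp found $2P_{\mu e}\lesssim(1-P_{ee})(1-P_{\mu\mu})$ \cite{Kayser} (see also Ref.~\cite{MS}), and for general $N_s$ there are the unitarity bounds of Refs.~\cite{FMN,Blennow}. These involve absolute deficits, which are limited by flux and cross-section uncertainties. The sensitivity of a near detector comes instead mainly from the shape of the spectrum \cite{HLU}.

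In this paper we derive an exact relation among the shapes of the three probabilities, Eq.~(\ref{main}). It includes all interference terms and contains neither $N_s$ nor any mass or mixing parameter. We then obtain bounds on the appearance rate, Eqs.~(\ref{rate})--(\ref{point}), which show how much additional sterile neutrinos can relax the constraints from spectral shapes. Our tools are classical. The analyticity of survival amplitudes was exploited by Khalfin for unstable states \cite{Khalfin}, and the variance used below is the one which defines the Garsia norm in function theory \cite{Garnett}.

We work in vacuum and in the short-baseline limit $\Delta m^2_{21}=\Delta m^2_{31}=0$, as in Ref.~\cite{GZ}. With $t=L/2E$ and $\omega_k=\Delta m^2_{k1}>0$, the probability of $\nu_\alpha\to\nu_\beta$ is $P_{\alpha\beta}=|A_{\alpha\beta}|^2$, where
\begin{equation}
A_{\alpha\beta}(t)=\delta_{\alpha\beta}-\sum_kU^*_{\alpha k}U_{\beta k}\big(1-e^{-i\omega_kt}\big).
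\label{amp}
\end{equation}
All sums over $j$ and $k$ run from $4$ to $N$, and the masses may be degenerate. The antineutrino probability is $P_{\alpha\beta}(-t)$, so we let $t$ range over the real line, with negative values describing antineutrinos. From now on $\alpha\ne\beta$ are two active flavors, $a_k=|U_{\alpha k}|^2$ and $b_k=|U_{\beta k}|^2$. Our only assumption on the mixing is
\begin{equation}
0<d_\alpha\equiv\sum_ka_k<\frac12,
\qquad
0<d_\beta\equiv\sum_kb_k<\frac12.
\label{half}
\end{equation}

Let us fix an arbitrary scale $\sigma>0$ and define the average
\begin{equation}
\av{f}_{t_0}=\int_{-\infty}^{\infty}\!W_{t_0}f\,dt,
\quad
W_{t_0}(t)=\frac{\sigma/\pi}{(t-t_0)^2+\sigma^2}.
\label{avg}
\end{equation}
We measure the distortion of a spectrum $P(t)$ by its \emph{contrast}
\begin{equation}
\Gamma_{t_0}[P]=\av{P}_{t_0}-G_{t_0}[P],
\quad
G_{t_0}[P]=e^{\av{\ln P}_{t_0}},
\label{contrast}
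\end{equation}
with $G_{t_0}[0]=0$. The contrast is nonnegative and vanishes only if $P$ is constant. For small distortions it is approximately the variance of $P$ divided by $2\av{P}_{t_0}$. For the survival probabilities we center the weight at the origin and write $\Gamma_\alpha=\Gamma_0[P_{\alpha\alpha}]$ and $G_\alpha=G_0[P_{\alpha\alpha}]$.

The weight (\ref{avg}) is useful because
\begin{equation}
\av{e^{-i\omega t}}_{t_0}=e^{-i\omega t_0-\sigma|\omega|}.
\label{ft}
\end{equation}
For $\omega\ge0$, averaging is thus the same as evaluating at the complex point $z=t_0-i\sigma$. In particular $\av{A_{\alpha\beta}}_{t_0}=A_{\alpha\beta}(z)$, and the variance of the amplitude is
\begin{equation}
V\equiv\av{P_{\alpha\beta}}_{t_0}-|A_{\alpha\beta}(z)|^2=\sum_{j,k}K_{jk}\,c_jc_k^*.
\label{var}
\end{equation}
Here $c_k=U^*_{\alpha k}\tilde U_{\beta k}$, $\tilde U_{\beta k}=U_{\beta k}e^{-i\omega_kt_0}$, and $K_{jk}=K(\omega_j,\omega_k)$ with
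\begin{equation}
K(\omega,\omega')=e^{-\sigma|\omega-\omega'|}-e^{-\sigma(|\omega|+|\omega'|)}.
\label{kernel}
\end{equation}
The real symmetric matrix $K_{jk}$ is positive semidefinite, since it is the covariance matrix of the functions $e^{-i\omega_kt}$ for $t_0=0$. Moreover, all its entries satisfy $0<K_{jk}<1$.

Consider first the survival probabilities. We have $A_{\alpha\alpha}=(1-d_\alpha)(1+f)$, where $f=\sum_ka_ke^{-i\omega_kt}/(1-d_\alpha)$. By Eq.~(\ref{half}), $|f|\le d_\alpha/(1-d_\alpha)<1$, so the power series of $\ln(1+f)$ converges uniformly. Every power of $f$ contains only positive $\omega$, and Eq.~(\ref{ft}) gives $\av{f^m}_{t_0}=f(z)^m$. Summing the series and taking the real part,
\begin{equation}
\av{\ln|1+f|^2}_{t_0}=\ln|1+f(z)|^2.
\label{outer}
\end{equation}
Hence $G_\alpha=|A_{\alpha\alpha}(-i\sigma)|^2$, and $\Gamma_\alpha$ is exactly the variance of $A_{\alpha\alpha}$. With $q_k=e^{-\sigma\omega_k}$, we obtain
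\begin{align}
r_\alpha\equiv1-\sqrt{G_\alpha}&=\sum_ka_k(1-q_k),
\label{r}\\
\Gamma_\alpha&=\sum_{j,k}K_{jk}\,a_ja_k,
\label{gam}
\end{align}
and likewise for $\beta$. These formulas have no higher-order corrections. They include the terms of $P_{\alpha\alpha}$ which oscillate with the sterile-sterile splittings.

The appearance amplitude can have zeros in the lower half-plane, so Eq.~(\ref{outer}) need not apply to it. We use instead Jensen's inequality (Ref.~\cite{Garnett}, Ch.~II, Sec.~4): if $A\not\equiv0$ is bounded and analytic for $\operatorname{Im}t<0$, then $\av{\ln|A|}_{t_0}$ is finite and not smaller than $\ln|A(z)|$. The amplitude (\ref{amp}) is bounded there because $\omega_k>0$. Thus $G_{t_0}[P_{\alpha\beta}]\ge|A_{\alpha\beta}(z)|^2$, that is,
\begin{equation}
\Gamma_{t_0}[P_{\alpha\beta}]\le V.
\label{jensen}
\end{equation}

To connect appearance with disappearance, let
\begin{equation}
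C=\sum_{j,k}K_{jk}\,a_jb_k.
\label{C}
\end{equation}
The diagonal terms of $C$ and $V$ coincide. Pairing the terms $(j,k)$ and $(k,j)$ gives
\begin{equation}
C-V=\sum_{j<k}K_{jk}\big|U_{\alpha j}\tilde U_{\beta k}-U_{\alpha k}\tilde U_{\beta j}\big|^2\ge0.
\label{lagrange}
\end{equation}
Since $K_{jk}$ is positive semidefinite, the Cauchy--Schwarz inequality and Eq.~(\ref{gam}) give
\begin{equation}
C\le\sqrt{\Gamma_\alpha\Gamma_\beta}.
\label{cs}
\end{equation}
From Eqs.~(\ref{jensen}), (\ref{lagrange}) and (\ref{cs}) we obtain our main result. In every 3+$N_s$ scheme satisfying Eq.~(\ref{half}), for all $\sigma>0$ and all $t_0$,
\begin{equation}
\boxed{\;\Gamma_{t_0}[P_{\alpha\beta}]^2\le\Gamma_0[P_{\alpha\alpha}]\;\Gamma_0[P_{\beta\beta}]\;}.
\label{main}
\end{equation}

For $t_0=0$, equality holds if and only if the mixing is \emph{aligned}, by which we mean that
\begin{equation}
U_{\beta k}=\lambda\,U_{\alpha k}\qquad(k=4,\ldots,N)
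\label{aligned}
\end{equation}
for some complex $\lambda$. This is necessary by Eq.~(\ref{lagrange}), because all $K_{jk}$ are positive. Conversely, alignment gives $V=C=\sqrt{\Gamma_\alpha\Gamma_\beta}$, and it remains to check equality in Eq.~(\ref{jensen}). We have $A_{\alpha\beta}=-\lambda d_\alpha(1-g)$, with $g=\sum_ka_ke^{-i\omega_kt}/d_\alpha$, $|g|\le1$ and $|g(z)|<1$. For $0<\rho<1$,
\begin{equation}
|1-\rho g|^2-\rho|1-g|^2=(1-\rho)(1-\rho|g|^2)\ge0.
\end{equation}
Equation~(\ref{outer}) with $f=-\rho g$ then yields
\begin{equation}
\av{\ln|1-g|^2}_{t_0}\le\ln|1-\rho g(z)|^2-\ln\rho.
\label{reverse}
\end{equation}
The limit $\rho\to1$ is the reverse of Jensen's inequality, which proves equality.

Aligned schemes exist for any masses, any $a_k$ and any $d_\beta$ allowed by Eq.~(\ref{half}). Indeed, if the third active flavor does not mix with the new states, the $3\times N_s$ block $(U_{\gamma k})$ has squared norm at most $d_\alpha+d_\beta<1$, and can therefore be completed to a unitary matrix. The same argument applies to all the examples below. Thus Eq.~(\ref{main}) can be saturated for every $N_s$ and every mass spectrum.

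The relation (\ref{main}) expresses the quadratic suppression of appearance in terms of shapes alone, since $\Gamma_\alpha$ is quadratic in the distortion of $P_{\alpha\alpha}$. Because $\Gamma_0[\xi P]=\xi\,\Gamma_0[P]$, a 10\% normalization error changes $\Gamma_\alpha$ by only 10\%, whereas it can hide the whole deficit $1-P_{\alpha\alpha}$. Even this dependence can be removed, since $\av{P_{\alpha\alpha}}_0\le1$ implies
\begin{equation}
\Gamma_\alpha\le s_\alpha\equiv1-G_\alpha/\av{P_{\alpha\alpha}}_0,
\label{s}
\end{equation}
and $s_\alpha$ is invariant under rescaling. This quantity has a statistical meaning. Suppose that an ideal experiment records $N_{\rm ev}$ events which follow an unoscillated spectrum proportional to $W_0$. The Poisson $\chi^2$ of the oscillation hypothesis, with free normalization, is
\begin{align}
\chi^2&=2N_{\rm ev}\min_\xi\av{\xi P_{\alpha\alpha}-1-\ln(\xi P_{\alpha\alpha})}_0
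\nonumber\\
&=-2N_{\rm ev}\ln(1-s_\alpha).
\end{align}

Let us now turn from the shape of the appearance signal to its rate. The Cauchy--Schwarz inequality and Eq.~(\ref{r}) give
\begin{equation}
|A_{\alpha\beta}(-i\sigma)|^2=\Big|\sum_kU^*_{\alpha k}U_{\beta k}(1-q_k)\Big|^2\le r_\alpha r_\beta.
\end{equation}
Adding $V\le\sqrt{\Gamma_\alpha\Gamma_\beta}$, we find for the CP-averaged mean probability
\begin{equation}
\av{P_{\alpha\beta}}_0\le\big(1-\sqrt{G_\alpha}\big)\big(1-\sqrt{G_\beta}\big)+\sqrt{\Gamma_\alpha\Gamma_\beta}.
\label{rate}
\end{equation}
Again, equality holds if and only if the mixing is aligned. In the averaged limit $\sigma\to\infty$ we have $r_\alpha\to d_\alpha$ and $\Gamma_\alpha\le d_\alpha^2$, while the mean deficit is $2d_\alpha$ at leading order. The bound of Ref.~\cite{Kayser} follows for every $N_s$.

The first term in Eq.~(\ref{rate}) depends on the normalization, but for a given $N_s$ it is also controlled by the shape. Using $(1-q_k)^2\le1-q_k^2=K_{kk}$ and $K_{jk}>0$,
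\begin{equation}
r_\alpha^2\le N_s\sum_ka_k^2K_{kk}\le N_s\Gamma_\alpha.
\label{count}
\end{equation}
This extends to finite $L/E$ the inequality $d_\alpha^2\le N_s\sum_ka_k^2$, which was proposed in Ref.~\cite{FMN} as a way to count sterile states in the averaged limit. Inserting it in Eq.~(\ref{rate}),
\begin{equation}
\av{P_{\alpha\beta}}_0\le(N_s+1)\sqrt{\Gamma_\alpha\Gamma_\beta}.
\label{Ns}
\end{equation}
The coefficient is optimal for each $N_s$. To see this, take aligned mixing with $a_k=d_\alpha/N_s$, and let all the $\omega_k$ and their differences become large compared with $1/\sigma$. Then $\Gamma_\alpha\to d_\alpha^2/N_s$, $\Gamma_\beta\to d_\beta^2/N_s$ and $\av{P_{\alpha\beta}}_0\to d_\alpha d_\beta(1+1/N_s)$.

A similar bound holds at each $L/E$. Since $1/K_{kk}\le1+1/(2\sigma\omega_k)$ and $4\sin^2(\omega_kt/2)\le\min(4,2\omega_k|t|)$, we have $4\sin^2(\omega_kt/2)\le(4+|t|/\sigma)K_{kk}$. Using also $\sum_kK_{kk}a_kb_k\le C$,
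\begin{align}
P_{\alpha\beta}(t)&\le N_s\sum_k4a_kb_k\sin^2(\omega_kt/2)
\nonumber\\
&\le N_s\Big(4+\frac{|t|}{\sigma}\Big)\sqrt{\Gamma_\alpha\Gamma_\beta}.
\label{point}
\end{align}
The coefficient $4N_s$ is approached in the previous example if the $\omega_k$ are odd multiples of $\pi/|t|$. Additional states can therefore raise the appearance rate in proportion to $N_s$ at fixed disappearance distortions. By Eq.~(\ref{main}), they cannot raise its contrast at all.

Equation~(\ref{point}) can be averaged with the response of any experiment. Choosing $\sigma$ equal to the mean $L/2E$ of LSND, the central value $2.64\times10^{-3}$ of its probability \cite{LSND} requires
\begin{equation}
\sqrt{\Gamma_e\Gamma_\mu}\ge5.2\times10^{-4}/N_s.
\end{equation}
For small mixing, this means that the geometric mean of the r.m.s.\ distortions of $P_{ee}$ and $P_{\mu\mu}$ must be at least about $3\%/\sqrt{N_s}$, whatever the masses and phases.

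One strength of Eq.~(\ref{gz}) is that it requires the two flavors to disappear with the same $\Delta m^2$. The quantity $C$ retains this information with resolution $1/\sigma$, because $K_{jk}\le e^{-\sigma|\omega_j-\omega_k|}$. For distinct masses and $\sigma\to\infty$, Eq.~(\ref{lagrange}) becomes $V=C$, which is the sum over $k$ of the relations (\ref{gz}). To bound $C$ by an observable, define $\operatorname{Cov}(f_1,f_2)=\av{f_1f_2}_0-\av{f_1}_0\av{f_2}_0$. Equation~(\ref{ft}) gives
\begin{equation}
\operatorname{Cov}(\cos\omega t,\cos\omega't)=\tfrac12K(|\omega|,|\omega'|)\ge0,
\end{equation}
and all the coefficients in
\begin{align}
P_{\alpha\alpha}={}&(1-d_\alpha)^2+2(1-d_\alpha)\sum_ka_k\cos\omega_kt
\nonumber\\
&+\sum_{j,k}a_ja_k\cos(\omega_j-\omega_k)t
\end{align}
are nonnegative. Dropping the double sums can only decrease the covariance, so $\operatorname{Cov}(P_{\alpha\alpha},P_{\beta\beta})\ge2(1-d_\alpha)(1-d_\beta)C$. Therefore
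\begin{equation}
\Gamma_{t_0}[P_{\alpha\beta}]\le V\le\frac{\operatorname{Cov}(P_{\alpha\alpha},P_{\beta\beta})}{2(1-d_\alpha)(1-d_\beta)}.
\label{cov}
\end{equation}
A modulated appearance signal thus requires \emph{correlated} distortions of the two survival probabilities.

The second inequality in Eq.~(\ref{cov}) holds also if some $\omega_k$ are negative, as in the 1+3+1 scheme \cite{Kopp}. Indeed, $K(\omega,\omega')$ vanishes for opposite signs and equals $K(|\omega|,|\omega'|)$ otherwise. Equation~(\ref{lagrange}) then gives $V\le\sum_{j,k}K(|\omega_j|,|\omega_k|)a_jb_k$, which is all we used. The inequality also covers continuous spectra \cite{Banks}, with sums replaced by integrals. This includes invisible decay described by the factors $e^{-i\omega_kt-\gamma_k|t|}$, which are Lorentzian superpositions of real frequencies. In these cases Eq.~(\ref{jensen}) need not hold. One replaces $\Gamma_{t_0}[P_{\alpha\beta}]$ in Eq.~(\ref{cov}) by the variance of $\sqrt{P_{\alpha\beta}}$, which is at most $V$ because $\av{|A_{\alpha\beta}|}_{t_0}\ge|\av{A_{\alpha\beta}}_{t_0}|$.

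Real experiments do not have Lorentzian spectra and cover a limited range of $L/E$. To apply Eq.~(\ref{main}) one needs a lower bound on its left side and an upper bound on its right side. Both follow from the function $h(x,y)=x-y-y\ln(x/y)$, which is nonnegative and convex in $x$. Differentiation with respect to $y$ shows that
\begin{equation}
\Gamma_{t_0}[P]=\min_{y>0}\av{h(P,y)}_{t_0},
\label{min}
\end{equation}
with the minimum at $y=G_{t_0}[P]$.

On the appearance side, let $P_i=\int R_iP_{\alpha\beta}\,dt$ be the probabilities in $m$ bins, with normalized responses $R_i\ge0$ such that $\sum_iR_i\le MW_{t_0}$. Positivity and convexity of $h$ give $M\av{h(P_{\alpha\beta},y)}_{t_0}\ge\sum_ih(P_i,y)$. Minimizing both sides over $y$,
\begin{equation}
\sum_{i=1}^mP_i-m\Big(\prod_{i=1}^mP_i\Big)^{1/m}\le M\sqrt{\Gamma_\alpha\Gamma_\beta}.
\label{bins}
\end{equation}
For example, two adjacent flat bins of width $\sigma$, placed anywhere, satisfy $(\sqrt{P_1}-\sqrt{P_2})^2\le2\pi\sqrt{\Gamma_\alpha\Gamma_\beta}$ for every $N_s$.

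On the disappearance side, suppose that $|\ln(P_{\alpha\alpha}/y)|\le\epsilon_\alpha$ for $T_1\le t\le T_2$, with an unknown constant $y$. The function $P_{\alpha\alpha}$ is even and takes values in $[(1-2d_\alpha)^2,1]$, and we may move $y$ into this interval without spoiling the hypothesis. For $x,y\le1$ we have $h(x,y)\le\frac12\ln^2(x/y)$, because $e^u-1-u\le\frac12u^2\max(1,e^u)$. Then Eq.~(\ref{min}) gives
\begin{align}
\Gamma_\alpha&\le\tfrac12\epsilon_\alpha^2+2w\ln^2(1-2d_\alpha),
\label{window}\\
w&=\frac2\pi\Big(\arctan\frac{T_1}{\sigma}+\arctan\frac{\sigma}{T_2}\Big),
\nonumber
\end{align}
where $w$ is the weight outside the measured range. The short-baseline limit needs to describe the disappearance data only up to $T_2$, and the total mixing enters only through the term proportional to $w$. As an arithmetic example, $\epsilon_\alpha=0.01$, $d_\alpha\le0.05$ and $T_2/\sigma=\sigma/T_1=100$ give $\Gamma_\alpha<3.4\times10^{-4}$. This is seven times below the bound $\Gamma_\alpha\le2.5\times10^{-3}$ which follows from $d_\alpha\le0.05$ alone.

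Note that $\epsilon_\alpha$ refers to the unsmeared probability. If all $\omega_k\le\omega_{\max}$, then $|dA_{\alpha\alpha}/dt|\le d_\alpha\omega_{\max}$ and $|A_{\alpha\alpha}|\ge1-2d_\alpha$. If the range is covered by bins whose responses have full width $\delta t$, it is therefore enough to add $2d_\alpha\omega_{\max}\delta t/(1-2d_\alpha)$ to the binned value of $\epsilon_\alpha$.

We now illustrate these results, starting with 3+1 mixing. With a single state, Eqs.~(\ref{var}), (\ref{gam}) and (\ref{reverse}) give, for every $t_0$,
\begin{align}
&\Gamma_\alpha=K_{44}a_4^2,\qquad\Gamma_\beta=K_{44}b_4^2,
\nonumber\\
&\Gamma_{t_0}[P_{\alpha\beta}]=K_{44}a_4b_4.
\end{align}
Since $2a_4=1-(1-\sin^22\vartheta^{(4)}_{\alpha\alpha})^{1/2}$, the relation (\ref{main}) is precisely the equality (\ref{gz}). By varying $a_4$, $b_4$ and $\omega_4$ one obtains every pair $0<\Gamma_\alpha,\Gamma_\beta<1/4$, which is the whole range allowed for any $N_s$. Hence no smaller function of $\Gamma_\alpha$ and $\Gamma_\beta$ can replace the right side of Eq.~(\ref{main}). The threshold in Eq.~(\ref{half}) cannot be raised either: for $a_4>1/2$ one has $\Gamma_\alpha=K_{44}(1-a_4)^2$, and Eq.~(\ref{main}) fails.

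In the 3+2 case, for $t_0=0$,
\begin{align}
C-V&=K_{45}\,|U_{\alpha4}U_{\beta5}-U_{\alpha5}U_{\beta4}|^2,
\\
\Gamma_\alpha\Gamma_\beta-C^2&=(K_{44}K_{55}-K_{45}^2)(a_4b_5-a_5b_4)^2.
\end{align}
The second state brings a CP-violating phase and an independent flavor ratio. Using either of them makes the inequality (\ref{main}) strict at $t_0=0$, so that the appearance contrast is smaller than in a 3+1 scheme with the same $\Gamma_\alpha$ and $\Gamma_\beta$.

A last example shows that the qualifications on range and resolution are necessary. Take $N_s=n+1\ge2$ and, for $l=0,\ldots,n$, let $\omega_{4+l}=\Omega+l\omega$ with $\Omega,\omega>0$ and
\begin{equation}
U_{\alpha,4+l}=\sqrt{d_\alpha B_l},
\quad
U_{\beta,4+l}=(-1)^l\sqrt{d_\beta B_l}.
\end{equation}
Here $B_l=2^{-n}\binom nl$ are the weights of the binomial array of antenna theory. The binomial theorem gives
\begin{align}
P_{\alpha\beta}&=d_\alpha d_\beta\sin^{2n}(\omega t/2),
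\\
P_{\alpha\alpha}&=\big|1-d_\alpha+d_\alpha e^{-i(\Omega+n\omega/2)t}\cos^n(\omega t/2)\big|^2.
\end{align}
Given $0<T_1<T_2$, choose $\omega=2\pi/(T_1+T_2)$. Throughout this range $P_{\alpha\alpha}$ differs from $(1-d_\alpha)^2$ by at most $2d_\alpha\cos^n(\omega T_1/2)$, which is exponentially small in $n$, and similarly for $\beta$. Nevertheless $P_{\alpha\beta}$ has a peak of height $d_\alpha d_\beta$ in the middle of the range. Its contrast decreases only as $n^{-1/2}$, because its peaks have width of order $n^{-1/2}$ and its geometric mean decreases exponentially. The disappearance distortions required by Eq.~(\ref{main}) lie outside the measured range, so the second term in Eq.~(\ref{window}) cannot be omitted.

For $n=1$ and large $\Omega$ the example describes a quasi-degenerate heavy pair, of the kind studied in Ref.~\cite{BDP}. If the fast oscillations are averaged out, the remaining distortion of $P_{\alpha\alpha}$ is only of order $d_\alpha^2$, while $P_{\alpha\beta}$ is unchanged. Smeared survival probabilities therefore cannot be inserted in Eq.~(\ref{main}) without a restriction on the masses.

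In conclusion, we have promoted the relation (\ref{gz}) between mixing parameters to the exact relation (\ref{main}) between the short-baseline probabilities of any 3+$N_s$ scheme. It involves only spectral shapes, reduces to Eq.~(\ref{gz}) for one sterile neutrino, and is saturated for every mass spectrum by aligned mixing. At fixed disappearance distortions, additional sterile neutrinos cannot increase the contrast of an appearance signal, and they raise the largest possible mean rate according to the optimal coefficient $N_s+1$ in Eq.~(\ref{Ns}). We have not fitted any data. Equations~(\ref{bins}) and (\ref{window}) allow the appearance-disappearance tension to be tested without choosing the number of sterile neutrinos.

\end{document}
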